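\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{defone}{Definition 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmthree}{Theorem 3}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\oB}{\overline B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Tangent hyperplanes of pluripolar sets]
{Complex tangent hyperplanes of pluripolar sets and
Monge--Amp\`ere measures on non-smooth sets}
\author{Claude}
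\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32U05, 32W20; Secondary 28A75}
\keywords{Pluripolar set, weak tangent field, Alberti representation,
generic submanifold, H\"older continuous Monge--Amp\`ere potential.}

\begin{document}

\begin{abstract}
We prove two results by studying plurisubharmonic functions at all scales.
First, every pluripolar set $E$ carries a Borel field of complex hyperplanes
to which every Lipschitz curve is tangent almost everywhere on $E$. Hence a
measure on $\C^n$ with $n$ complex independent Alberti representations does
not charge pluripolar sets. Second, a doubling measure satisfies the criterion
for H\"older continuous Monge--Amp\`ere potentials uniformly at all scales if
and only if its support is uniformly far from lying in a complex hyperplane at
all scales. As a consequence, Vu's theorem on measures supported by generic
submanifolds of class $\mathcal C^3$ holds in class $\mathcal C^1$ and for
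Lipschitz Lagrangian submanifolds. It fails for Lipschitz submanifolds which
are merely generic almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

A real submanifold of a complex manifold is \emph{generic} if none of its
tangent spaces lies in a complex hyperplane. Sufficiently smooth generic
submanifolds are large from the point of view of pluripotential theory. Our aim
is to determine how much smoothness this requires, and to find the statements
which survive when there is no submanifold at all. We begin with a short
account of the two lines of work concerned.

\smallskip

The first one starts with the boundary uniqueness theorem of Pinchuk
\cite{pi}, proved by attaching analytic discs to the submanifold. With the same
tool Sadullaev \cite{sa} showed that a pluripolar subset of a generic
submanifold of class $\mathcal C^3$ has zero volume. Coupet \cite{co} lowered
the regularity to $\mathcal C^2$. Edigarian and Wiegerinck \cite{ew} proved
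that the complement of a pluripolar set in a generic $\mathcal C^1$ submanifold
is not plurithin. For later developments see \cite{sz,su}.

\smallskip

The second line concerns the measures for which the complex Monge--Amp\`ere
equation has a H\"older continuous solution. Ko\l odziej \cite{ko} showed that
measures with $L^p$ density, $p>1$, have this property. Pham \cite{ph} treated
measures which give mass $O(r^{2n-2+\epsilon})$ to balls of radius $r$, and
thereby real hypersurfaces. The problem of describing the whole class is
discussed in \cite{dd,dgz}. Dinh and Nguy\^en \cite{dn} characterized it by a
functional inequality, which remains to be checked in each geometric situation.

\smallskip

For submanifolds of arbitrary codimension, the weakest smoothness assumption
that we know of in the literature is that of Vu \cite{vu}. He verified the
inequality of Dinh and Nguy\^en on generic submanifolds of class
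$\mathcal C^3$, once more by means of attached discs.

\smallskip

Here both results are freed from smoothness. Theorem A says that an arbitrary
pluripolar set has complex tangent hyperplanes in a weak sense. It is a complex
counterpart of the theorem of Alberti, Cs\"ornyei and Preiss \cite{acp} on weak
tangent fields of null sets in the plane, and it yields a counterpart of the
theorem of De Philippis and Rindler \cite{dr} on measures with independent
Alberti representations. Theorem C gives a necessary and sufficient geometric
condition for a doubling measure to satisfy the inequality of Dinh and Nguy\^en
uniformly at all scales. It also extends to $\C^n$ Pommerenke's
characterization \cite{po} of uniformly perfect plane sets by capacity.

\smallskip

The main ingredient is Siu's theorem \cite{siu} on the level sets of Lelong
numbers. It implies that the logarithmic slope of a plurisubharmonic function
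drops between two distant scales, except near an analytic set. The use of a
monotone quantity together with compactness is borrowed from quantitative
stratification \cite{cn}. The counting over scales in Section 5 is of the kind
used for mean porous sets \cite{kr}, and the idea of splitting a set according
to the directions of the curves which miss it comes from \cite{acp}.

\smallskip

Section 2 fixes the notation, recalls the earlier theorems and states our
results. Section 3 collects the tools. Theorem A is proved in Sections 4 and 5,
and Theorem C in Sections 6 and 7. A few remarks and open questions close the
paper.

\section{Preliminaries and statement of the main results}

\subsection{Pluripolar sets, logarithmic slopes and rescaling}
Complex manifolds are assumed to be connected and second countable, of
dimension $n$. We abbreviate plurisubharmonic to psh, and we do not count the
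constant $-\infty$ as a psh function. A set is \emph{pluripolar} if it is
locally contained in the set where a psh function equals $-\infty$. Such a set
lies in a Borel pluripolar set. We write $B(x,r)$ for the open Euclidean ball
in $\C^n$ and $\cH^m$ for Hausdorff measure. A \emph{unit form} is a complex
linear form on $\C^n$ of norm $1$.

For a psh function $u$ which is bounded above on $B(x,8r)$, put
\[
M_u(x,s):=\sup_{B(x,s)}u\quad(0<s\le 8r),\qquad
\Theta_u(x,r):=M_u(x,8r)-M_u(x,r).
\]
Let $\cV$ be the set of psh functions $v$ on $B(0,8)$ with $v\le1$ and
$M_v(0,1)=0$. If $\Theta_u(x,r)>0$, then
\[
u_{x,r}(z):=\frac{u(x+rz)-M_u(x,r)}{\Theta_u(x,r)}
\]
belongs to $\cV$. If $\mu$ is a Radon measure and $x\in\supp\mu$, we denote by
$\mu_{x,r}$ the probability measure on $B(0,1)$ given by
$\mu_{x,r}(F):=\mu(x+rF)/\mu(B(x,r))$.

Let $S$ be a compact subset of the unit sphere of $\C^n$. An \emph{$S$-curve}
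is a Lipschitz map $\gamma$ from a compact subset of $\R$ to $\C^n$ such that
$\gamma'\in S$ almost everywhere. A measure $\mu$ has an \emph{Alberti
representation in the directions $S$} if $\mu=\int\mu_\gamma\,d\pi(\gamma)$,
where $\pi$ is a measure on a family of $S$-curves and each $\mu_\gamma$ is
absolutely continuous with respect to $\cH^1$ on the image of $\gamma$.

\subsection{Diffuse sets and regular measures}
For a closed set $K\subset\C^n$, a measure $\mu$ and constants $0<c\le1\le D$,
consider the following conditions on a pair $(x,r)$:
\begin{gather}
\max_{y\in K\cap\oB(x,r)}|\ell(y-x)|\ge cr
\quad\text{for every unit form }\ell,\label{diff}\\
\mu(B(x,2r))\le D\,\mu(B(x,r)).\label{doub}
\end{gather}

\begin{defone}
A compact set $K$ is \emph{diffuse} if, for some $c$, \eqref{diff} holds for
all $x\in K$ and $0<r\le1$. A Radon measure $\mu$ with support $K$ is
\emph{doubling} if, for some $D$, \eqref{doub} holds for the same pairs.

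A Radon measure $\mu$ with support $K$ is \emph{$(c,D)$-regular at $(a,r_0)$}
if $a\in K$ and both \eqref{diff} and \eqref{doub} hold for all
$x\in K\cap B(a,2r_0)$ and $0<r\le r_0$. A Radon measure on an open subset of a
complex manifold is \emph{locally regular} if this is so at each point $a$ of
its support, in some holomorphic chart and for some $c,D,r_0$.
\end{defone}

When $n=1$, diffuse means uniformly perfect. When $K\subset\R^n$, it is the
condition of Jonsson and Wallin \cite{jw}, called hyperplane diffuseness in
\cite{bf}. By a theorem of Vol'berg and Konyagin \cite{vk}, every nonempty
compact subset of $\C^n$ is the support of a doubling measure.

\subsection{Motivation}
Here are the two theorems that we wish to extend.

\begin{thmtwo}
Let $K$ be a generic submanifold of a complex manifold $X$, with volume measure
$\mu$.

{\rm 1) (Sadullaev \cite{sa}, Coupet \cite{co})} If $K$ is of class
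$\mathcal C^2$, then $\mu$ vanishes on pluripolar sets.

{\rm 2) (Vu \cite{vu})} Let $(X,\omega)$ be compact K\"ahler and $K$ of class
$\mathcal C^3$. If $f\ge0$ has compact support in $K$, belongs to $L^p(\mu)$
for some $p>1$, and $\int f\,d\mu=\int_X\omega^n$, then
\begin{equation}\label{MA}
(\omega+dd^c\varphi)^n=f\mu
\end{equation}
has a H\"older continuous $\omega$-psh solution.
\end{thmtwo}

Theorem 2 is not used below. The next result is used only for Corollary D.

\begin{thmthree}
Let $(X,\omega)$ be a compact K\"ahler manifold and $\mu$ a positive measure of
mass $\int_X\omega^n$. Let $\mathcal P$ be the set of $\omega$-psh functions
$\varphi$ with $\int_X\varphi\,\omega^n=0$.

{\rm 1) (Dinh--Nguy\^en \cite{dn})} The measure $\mu$ equals
$(\omega+dd^c\varphi)^n$ for a H\"older continuous $\omega$-psh function
$\varphi$ if and only if $\psi\mapsto\int\psi\,d\mu$ is H\"older continuous on
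$\mathcal P$ for the $L^1(X)$ distance.

{\rm 2) (\cite{dd})} In that case $f\mu$ has the same property whenever
$0\le f\in L^p(\mu)$, $p>1$, and $\int f\,d\mu=\int_X\omega^n$.
\end{thmthree}

The following example shows that Part 2) of Theorem 2 does not hold for all
Lipschitz submanifolds with generic tangent planes. Choose a closed set
$Z\subset[-1,1]$, containing $0$ and discrete away from $0$, so dense that
$g(t):=\dist(t,Z)\le e^{-1/|t|}$ for $0<|t|\le1$. Put
\[
K:=\{(z,w)\in\C^2:\ |z|<1,\ w=g(\re z)\}.
\]
Almost everywhere the tangent plane of $K$ is spanned by $(i,0)$ and
$(1,\pm1)$, so it is one of two fixed generic planes. Yet $\log|w|$ is not
integrable on $K$ near $0$. By the Chern--Levine--Nirenberg inequality, the
area measure of $K$ does not even have a bounded Monge--Amp\`ere potential
near $0$.

Two questions are thus left by Theorem 2. Which property of pluripolar sets
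lies behind Part 1), and does it involve submanifolds at all? Is Part 2) true
in class $\mathcal C^1$, and what replaces genericity below that class?

\subsection{The main results and the plan of the proofs}
The first question is answered by the following theorem.

\begin{thmA}
Let $E$ be a pluripolar subset of a complex manifold $X$. There is a Borel
field of complex hyperplanes $H(x)\subset T_xX$, $x\in X$, such that for every
locally Lipschitz curve $\gamma$ in $X$,
\[
\gamma'(t)\in H(\gamma(t))\qquad\text{for almost every }t\in\gamma^{-1}(E).
\]
\end{thmA}

The point is that a single field serves all curves.

\begin{corB}
{\rm 1)} Let $S_1,\dots,S_n$ be compact subsets of the unit sphere of $\C^n$
such that every $(v_1,\dots,v_n)\in S_1\times\dots\times S_n$ is a basis of
$\C^n$ over $\C$. Then each pluripolar set in $\C^n$ is covered by Borel sets
$E_1,\dots,E_n$ such that $E_j$ meets every $S_j$-curve in a set of length
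zero. In particular, a measure which has an Alberti representation in the
directions $S_j$ for every $j$ vanishes on pluripolar sets.

{\rm 2)} Let $g$ be a locally Lipschitz map from an open subset of $\R^m$ to
$X$, and let $E\subset X$ be pluripolar. Then the range of $dg(t)$ lies in a
complex hyperplane for almost every $t\in g^{-1}(E)$.
\end{corB}

In Part 1) the $n$ families of curves need not fit together into submanifolds
in any way. We turn to the second question.

\begin{thmC}
Let $K\subset\C^n$ be a nonempty compact set, and let $\mu$ be any doubling
measure with support $K$. The following are equivalent.
\begin{itemize}
\item[(i)] $K$ is diffuse.
\item[(ii)] There are $C,\alpha>0$ such that for all $x\in K$, $0<r\le1$ and
$v,w\in\cV$,
\[
\int|v-w|\,d\mu_{x,r}\le C\,\|v-w\|_{L^1(B(0,2))}^{\alpha}.
\]
\item[(iii)] There is $\kappa\in(0,1)$ such that for all $x\in K$ and
$0<r\le1$, every psh function $u\le1$ on $B(x,8r)$ with $u\le0$ on
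$K\cap B(x,r)$ satisfies $u\le\kappa$ on $B(x,r)$.
\end{itemize}
\end{thmC}

Condition (ii) is the local and scale invariant form of the condition in
Theorem 3. Condition (iii) is a uniform two-constant estimate.

By a \emph{Lipschitz submanifold} we mean a subset which is locally
bi-Lipschitz homeomorphic to an open subset of $\R^m$. It is \emph{Lagrangian}
if $m=n$ and $\omega$ vanishes on almost every tangent plane.

\begin{corD}
Let $(X,\omega)$ be a compact K\"ahler manifold, and let $\mu$ be a locally
regular measure on an open set $U\subset X$. If $f\ge0$ has compact support in
$U$, belongs to $L^p(\mu)$ for some $p>1$, and $\int f\,d\mu=\int_X\omega^n$,
then \eqref{MA} has a H\"older continuous $\omega$-psh solution. This applies
to the volume measure of every generic submanifold of class $\mathcal C^1$ and
of every Lipschitz Lagrangian submanifold.
\end{corD}

Further examples, some of arbitrarily small Hausdorff dimension, are given in
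Proposition \ref{examples}.

\smallskip

Each of the two proofs has two steps. The first step concerns one change of
scale. For $v\in\cV$ and small $\rho$, the points $y$ at which
$\Theta_v(y,\rho)$ is not small lie close to an analytic set, and an analytic
set is a countable union of pieces which are nearly contained in complex
hyperplanes. A curve transversal to such a piece spends little time near it,
and a regular measure puts little mass near it.

The second step is an iteration. A psh function can take the value $-\infty$
at $x$ only if its slopes at $x$ fail to decay geometrically. Such a point is
exceptional, in the sense of the first step, at a large proportion of scales.

\section{Preparatory results}

\subsection{Convexity}
Recall that $M_u(x,s)$ is a finite nondecreasing convex function of $\log s$.
As $s\to0$, it tends to $u(x)$ and its slope tends to the Lelong number
$\nu(u,x)$. Therefore
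\begin{equation}\label{mono}
\Theta_u(x,s)\ \text{decreases to}\ \nu(u,x)\log8\quad\text{as }s\searrow0,
\end{equation}
and
\begin{equation}\label{chord}
M_u(x,r)-M_u(x,s)\le\Theta_u(x,r)\log_8(r/s),\qquad 0<s<r.
\end{equation}
Being continuous in the radius, $M_u$ is also continuous in the center.

\begin{lem}\label{compare}
Let $u$ be psh and bounded above on $B(x,8r)$, and let $|y-x|\le2r$. If
$0<s\le3r$ and $s<t\le6r$, then
\[
M_u(y,t)-M_u(y,s)\le\Theta_u(x,r)\log_2(t/s).
\]
In particular, $\Theta_u(y,s)\le3\,\Theta_u(x,r)$ for $0<s\le3r/4$.
\end{lem}

\begin{proof}
We have $B(x,r)\subset B(y,3r)$ and $B(y,6r)\subset B(x,8r)$. Hence
$M_u(y,6r)-M_u(y,3r)\le\Theta_u(x,r)$. The slope of a chord of a convex
function does not increase when its endpoints move to the left.
\end{proof}

\subsection{Level sets of the slope}
Siu's theorem \cite{siu} states that $\{y:\nu(v,y)\ge\epsilon\}$ is a proper
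analytic subset whenever $v$ is psh on a domain and $\epsilon>0$.

\begin{lem}\label{compact}
Let $v_k\in\cV$, let $\rho_k>0$ tend to $0$, and let $\epsilon>0$. After
passing to a subsequence, there is a proper analytic subset $A$ of $B(0,8)$
with the following property. For every open set $W\supset A\cap\oB(0,1)$ and
all large $k$,
\[
\{y\in\oB(0,1):\ \Theta_{v_k}(y,\rho_k)\ge\epsilon\}\subset W.
\]
\end{lem}

\begin{proof}
The $v_k$ are uniformly bounded above and $M_{v_k}(0,1)=0$. So a subsequence
converges in $L^1_{\rm loc}$ to a psh function $v$ (see
\cite[Section 3.2]{ho}). Put $A:=\{y:\nu(v,y)\ge\epsilon/\log8\}$.

Suppose that the inclusion fails for infinitely many $k$. Along a further
subsequence we get points $y_k\to y\in\oB(0,1)\setminus W$ with
$\Theta_{v_k}(y_k,\rho_k)\ge\epsilon$. Let $0<s'<s<s''<6$. Convergence in
$L^1_{\rm loc}$ and Hartogs' lemma give
\[
M_v(y,s')\le\liminf M_{v_k}(y_k,s)\le\limsup M_{v_k}(y_k,s)\le M_v(y,s'').
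\]
Hence $M_{v_k}(y_k,s)\to M_v(y,s)$. Now fix $0<\rho<1/2$. By \eqref{mono} we
have $\Theta_{v_k}(y_k,\rho)\ge\epsilon$ for large $k$, so
$\Theta_v(y,\rho)\ge\epsilon$. Letting $\rho\to0$ gives $y\in A$, which
contradicts $y\notin W$.
\end{proof}

\begin{lem}\label{flat}
Let $A$ be a proper analytic subset of $B(0,8)$ and let $\theta>0$. Then
$A\cap\oB(0,1)$ is the union of a sequence of compact sets $F_i$, $i\ge1$, for
which there are unit forms $\ell_i$ with
\[
|\ell_i(p-q)|\le\theta|p-q|,\qquad p,q\in F_i.
\]
\end{lem}

\begin{proof}
By taking singular loci repeatedly, write $A$ as a countable union of locally
closed complex submanifolds of positive codimension. Let $p_0$ be a point of
one of them, say $Y$. Near $p_0$ there is a holomorphic function $h$ which
vanishes on $Y$ and whose differential $\ell:=dh(p_0)$ is a unit form. Take a
closed ball about $p_0$ whose intersection with $Y$ is compact and on which
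$\|dh-\ell\|\le\theta$. For $p,q\in Y$ in this ball,
\[
|\ell(p-q)|=|(\ell-h)(p)-(\ell-h)(q)|\le\theta|p-q|.
\]
Countably many such pieces cover $A$, and we intersect them with $\oB(0,1)$.
\end{proof}

\subsection{Examples of regular measures}

\begin{prop}\label{examples}
The Hausdorff measure of the appropriate dimension on $K$ is locally regular in
each of the following cases.
\begin{itemize}
\item[1)] $K$ is a generic submanifold of class $\mathcal C^1$.
\item[2)] $K$ is a Lipschitz Lagrangian submanifold of a K\"ahler manifold.
\item[3)] $K=\{s+ih(s):s\in\R^n\}$, where $h:\R^n\to\R^n$ has Lipschitz
constant $L<1$.
\item[4)] $K$ is not contained in an affine complex hyperplane, and it is the
attractor of finitely many maps $z\mapsto t_jU_jz+b_j$, with $0<t_j<1$ and
$U_j$ unitary, which satisfy the open set condition.
\end{itemize}
\end{prop}

\begin{proof}
In each case the mass of a small ball of radius $r$ centered on $K$ is locally
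comparable to a fixed power of $r$ (for Case 4 see \cite{hu}). This gives
\eqref{doub}, and it remains to check \eqref{diff}.

In Cases 1 and 2 work in a chart, and let $g$ be a bi-Lipschitz parametrization
of $K$ near $a=g(0)$, of class $\mathcal C^1$ in Case 1. Suppose that, for each
$k$, regularity at $(a,1/k)$ fails because of \eqref{diff} with $c=1/k$. We
obtain $t_k\to0$ and $r_k\to0$ such that a subsequence of
\[
g_k(s):=\big(g(t_k+r_ks)-g(t_k)\big)/r_k
\]
converges locally uniformly to a bi-Lipschitz map $g_\infty$ with
$\ell\circ g_\infty=0$ near $0$ for some unit form $\ell$. In Case 1 we have
$g_\infty=dg(0)$, which contradicts genericity. In Case 2 the weak continuity
of $2\times2$ minors gives $g_\infty^*\omega_a=0$ almost everywhere, where
$\omega_a$ is the constant form $\omega(a)$. So almost everywhere the range of
$dg_\infty$ is a Lagrangian plane. Such a plane spans $\C^n$ over $\C$, which
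is again a contradiction.

In Case 3 write $\ell(z)=(\xi+i\zeta)\cdot z$ with $\xi,\zeta\in\R^n$.
Replacing $\ell$ by $i\ell$ if necessary, assume that $|\xi|\ge|\zeta|$. An
increment $r\xi/(2|\xi|)$ of $s$ moves the point of $K$ by at most $r$. It
increases $\re\ell$ by at least
$\frac r2(|\xi|-L|\zeta|)\ge(1-L)r/(2\sqrt2)$.

In Case 4 the minimum of $\diam\ell(K)$ over all unit forms is positive, and it
is unchanged when $K$ is moved by a unitary map. For $x\in K$ and $r\le1$, the
set $K\cap\oB(x,r)$ contains a copy $tUK+b$ with $U$ unitary and $t\ge c'r$,
where $c'>0$ is fixed. This gives \eqref{diff}.
\end{proof}

The bound $L<1$ is sharp, since $h(s_1,s_2)=(s_2,-s_1)$ defines a complex line
in $\C^2$.

\section{Part 1 of the proof of Theorem A}

In this section we treat one change of scale. Fix $0<\theta<1/3$. Fix also a
finite set $\cL$ of unit forms such that every unit form is within distance
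$\theta$ of $\cL$.

For $\ell\in\cL$, let $\cG(\ell)$ be the class of sets $\Gamma\subset\C^n$ for
which there is a real linear form $\lambda:\C^n\to\R$ of norm $1$ with
\begin{equation}\label{graph}
|\lambda(p-q)|\ge\tfrac12|p-q|\quad\text{and}\quad
|\ell(p-q)|\ge3\theta|p-q|,\qquad p,q\in\Gamma.
\end{equation}
These are pieces of Lipschitz curves transversal to $\ker\ell$. The class is
stable under translations, dilations and passage to subsets.

All cubes are half-open and parallel to the axes of $\C^n=\R^{2n}$. Given an
integer $b\ge2$, each cube is divided into $b^{2n}$ equal \emph{children}.

\begin{lem}\label{count}
There is $C_0=C_0(n)\ge1$ such that a set $\Gamma\in\cG(\ell)$ of diameter at
most $d$, where $d>0$, meets at most $C_0\lceil d/r\rceil$ cubes of any grid of
cubes of diameter $r$. In particular, a set of $\cG(\ell)$ meets at most $C_0b$
children of any cube.
\end{lem}

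\begin{proof}
Cover $\lambda(\Gamma)$ by $\lceil d/r\rceil$ intervals of length $r$. By
\eqref{graph}, the part of $\Gamma$ lying over one interval has diameter at
most $2r$. So it meets a number of cubes bounded in terms of $n$.
\end{proof}

Let $Q^*$ be the cube of center $0$ and diameter $1$. For $v\in\cV$, a child of
$Q^*$ with center $z$ is called \emph{heavy} if $\Theta_v(z,1/b)>1/12$.

\begin{prop}\label{colour}
For every $\delta>0$ there is an integer $b\ge2$ with the following property.
For each $v\in\cV$, the heavy children of $Q^*$ can be labelled by elements of
$\cL$ so that, for all $\ell\in\cL$, every $\Gamma\in\cG(\ell)$ meets at most
$\delta b$ children with label $\ell$.
\end{prop}

\begin{proof}
Suppose not. Then for every $k\ge2$ there is $v_k\in\cV$ for which no such
labelling exists with $b=k$. Apply Lemma \ref{compact} with $\rho_k=1/k$ and
$\epsilon=1/12$, and then apply Lemma \ref{flat} to the resulting set $A$.
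Replacing each $\ell_i$ by a nearest element of $\cL$, we have $\ell_i\in\cL$
and
\begin{equation}\label{flat2}
|\ell_i(p-q)|\le2\theta|p-q|,\qquad p,q\in F_i.
\end{equation}
Put
\[
\eta_i:=\frac{2^{-i}\theta\delta}{13C_0},\qquad
W_i:=\{z:\dist(z,F_i)<\eta_i\}.
\]
Finitely many sets $W_1,\dots,W_I$ cover $A\cap\oB(0,1)$. Take $k\ge1/\eta_I$
in the subsequence so large that the center of every heavy child lies in
$W_1\cup\dots\cup W_I$. Assign to each heavy child an index $i\le I$ such that
its center lies in $W_i$, and give it the label $\ell_i$.

Let $\Gamma\in\cG(\ell)$, and fix $i\le I$ with $\ell_i=\ell$. Suppose that
$p,q\in\Gamma$ lie in children of index $i$. Both points are within $2\eta_i$
of $F_i$. Hence \eqref{graph} and \eqref{flat2} give
\[
3\theta|p-q|\le|\ell(p-q)|\le2\theta\big(|p-q|+4\eta_i\big)+4\eta_i,
\]
so $|p-q|\le12\eta_i/\theta$. By Lemma \ref{count}, the number of children of
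index $i$ met by $\Gamma$ is at most
\[
C_0\lceil12\eta_ik/\theta\rceil\le13C_0\eta_ik/\theta=2^{-i}\delta k.
\]
Summing over $i$ shows that this labelling has the required property. This
contradicts the choice of $v_k$.
\end{proof}

\section{Part 2: Completion of the proof of Theorem A}

We write $x_Q$ and $r_Q$ for the center and the diameter of a cube $Q$. Let
$Q_0$ be a cube, and let $u$ be psh and bounded above on
$B(x_{Q_0},8r_{Q_0})$. Put
\[
P:=\{x\in Q_0:\ u(x)=-\infty\}.
\]

\begin{prop}\label{decomp}
With $\theta$ and $\cL$ as in Section 4, the set $P$ is covered by Borel sets
$P_\ell$, $\ell\in\cL$, such that $\cH^1(P_\ell\cap\Gamma)=0$ for every
$\Gamma\in\cG(\ell)$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the cardinality of $\cL$, put $\delta:=(4C_0)^{-2\Lambda}$,
and take $b$ from Proposition \ref{colour}. Subdivide $Q_0$ repeatedly. The
cubes of generation $N$ have diameter $r_N:=b^{-N}r_{Q_0}$, and $Q_N(x)$
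denotes the one which contains $x$. Put $\Theta(Q):=\Theta_u(x_Q,r_Q)$.

By Lemma \ref{compare}, every child $Q'$ of $Q$ satisfies
$\Theta(Q')\le3\Theta(Q)$. Call $Q'$ heavy if $\Theta(Q')>\Theta(Q)/12$. If
$\Theta(Q)=0$, there is no heavy child. Otherwise the heavy children of $Q$
correspond to those of $Q^*$ for the function $u_{x_Q,r_Q}$, and we label them
according to Proposition \ref{colour}.

Let $P_{\ell,N}$ be the set of $x\in Q_0$ such that at least $N/(2\Lambda)$ of
the cubes $Q_1(x),\dots,Q_N(x)$ have label $\ell$. Let $P_\ell$ be the Borel
set of points which belong to $P_{\ell,N}$ for infinitely many $N$.

\smallskip
\noindent{\bf Step 1:} {\it The sets $P_\ell$ cover $P$.}

Let $x\in Q_0$ belong to none of them. For all large $N$, fewer than $N/2$ of
the cubes $Q_1(x),\dots,Q_N(x)$ are heavy. Consequently
\[
\Theta(Q_N(x))\le3^{N/2}\,12^{-N/2}\,\Theta(Q_0)=2^{-N}\Theta(Q_0).
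\]
By Lemma \ref{compare},
\[
M_u(x,r_N)-M_u(x,r_{N+1})\le\Theta(Q_N(x))\log_2b.
\]
These differences are summable, so $u(x)=\lim M_u(x,r_N)$ is finite.

\smallskip
\noindent{\bf Step 2:} {\it $\cH^1(P_\ell\cap\Gamma)=0$ for
$\Gamma\in\cG(\ell)$.}

Fix $J\subset\{1,\dots,N\}$. Consider the cubes $Q_N(x)$ with
$x\in\Gamma\cap Q_0$ such that $Q_j(x)$ has label $\ell$ for all $j\in J$. We
count them one generation at a time, by Proposition \ref{colour} when $j\in J$
and by Lemma \ref{count} when $j\notin J$. Their number is at most
$(\delta b)^{|J|}(C_0b)^{N-|J|}$. There are at most $2^N$ sets $J$ with
$|J|\ge N/(2\Lambda)$. Hence $\Gamma\cap P_{\ell,N}$ is covered by at most
\[
2^N(C_0b)^N\delta^{N/(2\Lambda)}=2^{-N}b^N
\]
cubes of diameter $r_N$. For every $N_1$, the set $\Gamma\cap P_\ell$ is
therefore covered by cubes whose diameters add up to at most
$r_{Q_0}\sum_{N\ge N_1}2^{-N}$. Letting $N_1\to\infty$ finishes the proof.
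\end{proof}

\begin{lem}\label{curves}
Let $\gamma$ be a locally Lipschitz map from an open subset of $\R$ to $\C^n$,
and let $\ell\in\cL$. Then $|\ell(\gamma'(t))|\le3\theta|\gamma'(t)|$ for
almost every $t\in\gamma^{-1}(P_\ell)$.
\end{lem}

\begin{proof}
The open cone $\{\xi:|\ell(\xi)|>3\theta|\xi|\}$ is a countable union of balls
$B(w,\tau)$ with $\tau\le|w|/3$. Take one of these balls and an interval $J$
with rational endpoints in the domain of $\gamma$. Let $Z$ be the set of
$t\in J\cap\gamma^{-1}(P_\ell)$ such that
\[
\frac{\gamma(s)-\gamma(t)}{s-t}\in B(w,\tau)\qquad
\text{for all }s\in J\setminus\{t\}.
\]
There are countably many such sets $Z$. They contain every
$t\in\gamma^{-1}(P_\ell)$ at which $\gamma'(t)$ exists and lies in the cone.

Put $\lambda(\xi):=\re\langle\xi,w\rangle/|w|$. On $B(w,\tau)$ we have
$\lambda(\xi)\ge\frac23|w|\ge\frac12|\xi|$. Hence $\gamma(Z)\in\cG(\ell)$, and
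$\cH^1(\gamma(Z))=0$ by Proposition \ref{decomp}. Since
$|\gamma(s)-\gamma(t)|\ge\frac23|w||s-t|$ on $Z$, the set $Z$ is null.
\end{proof}

\begin{proof}[Proof of Theorem A]
The set $E$ is covered by countably many Borel sets of the form $P$, each lying
in a chart. If a field has been found on each of them, we use at a point $x$
the field of the first set containing $x$. Outside their union we use any Borel
field. So it suffices to treat $E=P$.

For $k\ge4$ apply the above with $\theta=1/k$. For $x\in P$, let $\ell_{k,x}$
be the first $\ell\in\cL$, in some fixed order, with $x\in P_\ell$. The map
$x\mapsto\ell_{k,x}$ is Borel.

Next choose a cluster point $\ell_x$ of $(\ell_{k,x})_k$ which depends in a
Borel way on $x$. To do so, enclose the sphere of unit forms in a closed cube
and bisect it repeatedly, keeping each time the first closed subcube which
contains $\ell_{k,x}$ for infinitely many $k$. Put $H(x):=\ker\ell_x$.

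Let $\gamma$ be a locally Lipschitz curve. By Lemma \ref{curves}, for almost
every $t\in\gamma^{-1}(P)$ we have
\[
|\ell_{k,\gamma(t)}(\gamma'(t))|\le\tfrac3k|\gamma'(t)|
\qquad\text{for all }k\ge4.
\]
Passing to the cluster point gives $\gamma'(t)\in H(\gamma(t))$.
\end{proof}

\begin{proof}[Proof of Corollary B]
We may assume that the pluripolar set $E$ is Borel. Let $H$ be given by
Theorem A.

For Part 1), put $E_j:=\{x\in E:H(x)\cap S_j=\varnothing\}$. This set is Borel
because $S_j$ is compact. A hyperplane contains no basis, so the $E_j$ cover
$E$. An $S_j$-curve $\gamma$ extends to a Lipschitz curve on $\R$, and Theorem
A shows that $\gamma^{-1}(E_j)$ is null. Hence $E_j$ has length zero on the
image of $\gamma$. A measure with an Alberti representation in the directions
$S_j$ therefore vanishes on $E_j$.

For Part 2), apply Theorem A on the lines parallel to each coordinate axis of
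$\R^m$. By Fubini's theorem, all partial derivatives of $g$ lie in $H(g(t))$
for almost every $t\in g^{-1}(E)$.
\end{proof}

\section{Part 1 of the proof of Theorem C}

The next proposition plays for measures the role that Proposition \ref{colour}
plays for curves.

\begin{prop}\label{onestep}
Given $c$, $D$ and $\epsilon>0$, there is $\rho\in(0,1/2]$ with the following
property. If $\mu$ is $(c,D)$-regular at $(x,r)$, and $u$ is psh and bounded
above on $B(x,8r)$, then
\[
\int_{B(x,r)}\Theta_u(y,\rho r)\,d\mu(y)
\le\epsilon\,\Theta_u(x,r)\,\mu(B(x,r)).
\]
\end{prop}

\begin{proof}
If $\Theta_u(x,r)=0$, the integrand vanishes by Lemma \ref{compare}. Otherwise
we rescale so that $x=0$, $r=1$, $u\in\cV$ and $\mu(B(0,1))=1$. Suppose that
the statement is false. Then there are $v_k\in\cV$ and measures $\mu_k$, which
are $(c,D)$-regular at $(0,1)$ and satisfy $\mu_k(B(0,1))=1$, such that
\begin{equation}\label{contra}
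\int_{B(0,1)}\Theta_{v_k}(y,1/k)\,d\mu_k(y)>\epsilon,\qquad k\ge2.
\end{equation}
Since $\mu_k(B(0,2))\le D$, we may assume that $\mu_k$ converges weakly on
$B(0,2)$ to a measure $\sigma$. Let $A$ be given by Lemma \ref{compact} for
$\rho_k=1/k$ and the threshold $\epsilon/4$.

\smallskip
\noindent{\bf Step 1:} {\it $\sigma(A\cap\oB(0,1))=0$.}

Apply Lemma \ref{flat} with $\theta=c/4$. Let $F$ be one of the pieces and
$\ell$ its form, and suppose that $\sigma(F)>0$. By the density theorem for
Radon measures \cite[Corollary 2.14]{ma}, there is $a\in F\cap\supp\sigma$ with
\begin{equation}\label{density}
\sigma\big(\oB(a,2t)\setminus F\big)=o\big(\sigma(\oB(a,2t))\big)
\qquad\text{as }t\to0.
\end{equation}
Choose $a_k\in\supp\mu_k$ tending to $a$, and fix $0<t<1/4$. By \eqref{diff}
there are $y_k\in\supp\mu_k$ with $|y_k-a_k|\le t$ and $|\ell(y_k-a_k)|\ge ct$.
Along a subsequence $y_k\to y$.

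The ball $B':=\oB(y,ct/4)$ is contained in $\oB(a,2t)$. It is disjoint from
$F$. Indeed, $|\ell(p-a)|\ge3ct/4$ for $p\in B'$, whereas
$|\ell(p-a)|\le ct/2$ for $p\in F\cap\oB(a,2t)$.

For large $k$ we have $B(y_k,ct/8)\subset B'$ and
$B(a,5t/2)\subset B(y_k,4t)$. By \eqref{doub} there is $c'=c'(c,D)>0$ such that
\[
\mu_k(B')\ge\mu_k(B(y_k,ct/8))\ge c'\mu_k(B(y_k,4t))\ge c'\mu_k(B(a,5t/2)).
\]
Since $B'$ is compact and $B(a,5t/2)$ is open, we obtain in the limit
$\sigma(B')\ge c'\sigma(\oB(a,2t))$. This contradicts \eqref{density} when $t$
is small.

\smallskip
\noindent{\bf Step 2:} {\it End of the proof.}

By Step 1 there is an open set $W$ with
$A\cap\oB(0,1)\subset W\Subset B(0,2)$ and $\sigma(\overline W)<\epsilon/4$.
For large $k$ we have $\mu_k(W)<\epsilon/4$. The integrand in \eqref{contra} is
then at most $\epsilon/4$ outside $W$, and it is at most $3$ everywhere by
Lemma \ref{compare}. So the integral is at most $\epsilon$, a contradiction.
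\end{proof}

\section{Part 2: Completion of the proofs of Theorem C and Corollary D}

\subsection{The H\"older estimate}

\begin{prop}\label{holder}
Let $\mu$ be $(c,D)$-regular at $(a,r_0)$. There are $C,\alpha>0$, depending
only on $n,c,D$, with the following property. If $v,w$ are psh and bounded
above on $B(0,8)$, with $\Theta_v(0,1)\le1$ and $\Theta_w(0,1)\le1$, then they
are $\mu_{a,r_0}$-integrable and
\[
\int|v-w|\,d\mu_{a,r_0}\le C(\Delta^\alpha+\Delta),\qquad
\text{where }\Delta:=\|v-w\|_{L^1(B(0,2))}.
\]
\end{prop}

\begin{proof}
We may assume that $a=0$, $r_0=1$ and $\mu(B(0,1))=1$. Put $K:=\supp\mu$. Take
$\rho$ from Proposition \ref{onestep} for $\epsilon:=3^{-2n}/6$. For $j\ge0$
put
\[
s_j:=\tfrac14(\rho/2)^j,\qquad R_j:=1+2s_j,\qquad
I_j:=\int_{B(0,R_j)}\Theta_v(y,s_j)\,d\mu(y).
\]

\smallskip
\noindent{\bf Step 1:} {\it $I_j\le3D\,2^{-j}$.}

Lemma \ref{compare} gives $I_0\le3\mu(B(0,2))\le3D$. Fix $j$ and put
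$r:=s_j/2$, so that $\rho r=s_{j+1}$. Choose a maximal family of points
$x_i\in K\cap B(0,R_{j+1})$ with mutual distances at least $r$. The balls
$B_i:=B(x_i,r)$ cover $K\cap B(0,R_{j+1})$ and are contained in $B(0,R_j)$. No
point belongs to more than $3^{2n}$ of them.

Since $B(x_i,2r)\subset B(0,2)$, the measure $\mu$ is $(c,D)$-regular at
$(x_i,r)$. Moreover $\Theta_v(x_i,r)\le3\Theta_v(y,s_j)$ for $y\in B_i$, by
Lemma \ref{compare}. So Proposition \ref{onestep} gives
\[
I_{j+1}\le\epsilon\sum_i\Theta_v(x_i,r)\,\mu(B_i)
\le3\epsilon\sum_i\int_{B_i}\Theta_v(y,s_j)\,d\mu(y)\le\tfrac12I_j.
\]

\smallskip
\noindent{\bf Step 2:} {\it With $\beta:=\log2/\log(2/\rho)$,}
\begin{equation}\label{decay}
\int_{B(0,1)}\big(M_v(y,s)-v(y)\big)\,d\mu(y)\le Cs^\beta,\qquad0<s\le1.
\end{equation}

By \eqref{chord},
\[
M_v(y,s_j)-v(y)=\sum_{i\ge j}\big(M_v(y,s_i)-M_v(y,s_{i+1})\big)
\le\log_8(2/\rho)\sum_{i\ge j}\Theta_v(y,s_i).
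\]
Since $2^{-j}=(4s_j)^\beta$, Step 1 proves \eqref{decay} for $s=s_j$. By
monotonicity it follows for all $s\le1/4$. For $1/4<s\le1$ we use in addition
the bound $M_v(y,1)-M_v(y,1/4)\le2$ from Lemma \ref{compare}. In particular $v$
is integrable, because $M_v(\cdot,1)$ is bounded on $B(0,1)$.

\smallskip
\noindent{\bf Step 3:} {\it End of the proof.}

Let $v_s(y)$ be the Lebesgue mean of $v$ over $B(y,s)$, and define $w_s$ in the
same way. Then $v\le v_s\le M_v(\cdot,s)$, and $|v_s-w_s|\le Cs^{-2n}\Delta$ on
$B(0,1)$. Applying \eqref{decay} to $v$ and to $w$, we get
\[
\int_{B(0,1)}|v-w|\,d\mu\le C\big(s^\beta+s^{-2n}\Delta\big),\qquad0<s\le1.
\]
If $\Delta=0$, let $s\to0$. Otherwise take
$s:=\min\{1,\Delta^{1/(2n+\beta)}\}$. The estimate follows with
$\alpha=\beta/(2n+\beta)$.
\end{proof}

\subsection{Proof of Theorem C}

\noindent(i) $\Rightarrow$ (ii). The measure $\mu$ is $(c,D)$-regular at every
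$(x,r)$ with $x\in K$ and $r\le1$, for fixed $c$ and $D$. The family $\cV$ is
bounded in $L^1(B(0,2))$. So (ii) follows from Proposition \ref{holder}.

\smallskip
\noindent(ii) $\Rightarrow$ (iii). Taking $w=0$ in (ii) gives
$\int|v|\,d\mu_{x,r}\le C'$ for all $v\in\cV$, with $C'>0$ independent of
$(x,r)$. Let $u$ be as in (iii), and suppose that $m:=M_u(x,r)>0$. Since
$u(x)\le0$, the function $u$ is not constant. By the maximum principle,
$0<\Theta_u(x,r)\le1-m$. Hence $u_{x,r}\le-m/(1-m)$ almost everywhere for
$\mu_{x,r}$. It follows that $m/(1-m)\le C'$, and (iii) holds with
$\kappa:=C'/(C'+1)$.

\smallskip
\noindent(iii) $\Rightarrow$ (i). Suppose that $|\ell(y-x)|\le cr$ on
$K\cap B(x,r)$ for a unit form $\ell$ and some $0<c<1$. Apply (iii) to
\[
u(z):=\frac{\log|\ell(z-x)|-\log(cr)}{\log(8/c)}.
\]
We get $\log(1/c)\le\kappa\log(8/c)$, that is, $c\ge8^{-\kappa/(1-\kappa)}$.
So $K$ is diffuse. \qed

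\subsection{Proof of Corollary D}
Regularity at $(a,r_0)$ persists when $r_0$ decreases. So we can cover
$\supp f\cap\supp\mu$ by finitely many coordinate balls $B_i=B(a_i,r_i)$ such
that $\mu$ is regular at $(a_i,r_i)$, the ball $\oB(a_i,8r_i)$ lies in the
chart and in $U$, and $\omega=dd^c\chi_i$ near it with $\chi_i$ smooth.

The set $\mathcal P$ of Theorem 3 is compact in $L^1(X)$. Its elements are
therefore uniformly bounded above, and their suprema over $B_i$ are uniformly
bounded below. Hence there is $T>0$ with
$\Theta_{\psi+\chi_i}(a_i,r_i)\le T$ for all $i$ and all $\psi\in\mathcal P$.

Put $\mu':=\sum_i\mu|_{B_i}$. Applying Proposition \ref{holder} to the
functions $z\mapsto T^{-1}(\psi+\chi_i)(a_i+r_iz)$, we find $C,\alpha>0$ with
\[
\int|\psi_1-\psi_2|\,d\mu'\le C\|\psi_1-\psi_2\|_{L^1(X)}^\alpha,
\qquad\psi_1,\psi_2\in\mathcal P.
\]
By Part 1) of Theorem 3, a positive multiple of $\mu'$ has a H\"older
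continuous potential. The measure $f\mu$ has a density in $L^p(\mu')$, so Part
2) of Theorem 3 gives the required solution.

The last assertion follows from Proposition \ref{examples}, with $U$ an open
set in which the submanifold is closed. \qed

\medskip

We end with some remarks and open questions.

\smallskip

1. Theorem A has no converse when $n\ge2$. A smooth arc has a field of
hyperplanes as in the theorem, and Diederich and Forn\ae ss \cite{df}
constructed a smooth curve in $\C^2$ which is not pluripolar.

\smallskip

2. Theorem C concerns doubling measures and estimates which are uniform over
all scales. It does not give a geometric description of \emph{all} measures
with H\"older continuous potentials.

\smallskip

3. Our exponents come from a compactness argument and are not explicit. What is
the best exponent $\beta$ in \eqref{decay} in terms of $n$, $c$ and $D$?

\smallskip

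4. Can the field in Theorem A be chosen so that, on every regular
$\mathcal C^1$ curve, the exceptional set has Hausdorff dimension at most
$1-\epsilon_n$, with $\epsilon_n>0$ depending only on $n$?

\end{document}
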